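\documentclass{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\K}{{\mathcal{K}}}

\title{A linear bound for the regularity of $\FI^m$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
   Gan and Ta bounded the regularity of an $\FI^m$-module generated in degree $\leqslant d$ and related in degree $\leqslant r$ by a recursively defined function of $m$, $d$, and $r$. We give a short proof of their theorem by truncating a Koszul complex. The proof yields a smaller bound, equal to $m(d+r+1)-2$ when $0\leqslant d\leqslant r$ and $r\geqslant 1$.
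\end{abstract}

\maketitle

Write $\FI$ for the category of finite sets and injections, and $\FI^m$ for its $m$-th power. An $\FI^m$-module is a functor from $\FI^m$ to the category of modules over a commutative ring $k$. The ring $k$ is arbitrary, and our modules need not be finitely generated.

Church and Ellenberg \cite{ce} bounded the regularity of an $\FI$-module in terms of the degree $d$ of its generators and the degree $r$ of its relations. For $\FI^m$-modules, Li and Yu \cite{liyu} asked for a bound, Gan and Li \cite{gl_product} showed that the regularity is finite, and Gan and Ta \cite{gt} obtained a bound $\rho_m(d,r)$. When $m\geqslant 2$, this bound grows at least exponentially in $d$. Its proof is a nested induction on $m$ and $d$ which uses two Grothendieck spectral sequences, the shift, kernel and derivative functors, and an extension of a long exact sequence of Church \cite{church}. Our purpose is to give a simpler proof, which also improves the bound to one that is linear in $d$ and $r$.

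We use a single induction on $m$, and none of the tools just listed. As in \cite{gt}, the case $m=1$ is the theorem of Church and Ellenberg; it is the only result on $\FI$-modules that we quote. The inductive step rests on two observations:
\begin{itemize}
   \item The Koszul complex of an $\FI^m$-module in its last $m-1$ variables is a complex of $\FI$-modules in the first variable. All of its terms have generators in degree $\leqslant d$ and relations in degree $\leqslant r$, and by induction it is exact in low degrees.
   \item Cutting off the exact part creates just one new term. This term is a cokernel of a map between old terms, so the theorem of Church and Ellenberg applies to it too.
\end{itemize}

Several of the ideas come from earlier work. Induction on $m$ by restricting to the factors of $\FI\times\FI^{m-1}$ is taken from Gan and Ta. The closest step in their article is \cite[Proposition 4.1]{gt}, which bounds the degree of the $i$-th homology by $2i$ plus a constant; the truncation is what lets us replace $2i$ by $i$. For $m=1$, the Koszul complex appears in Church, Ellenberg, Farb and Nagpal \cite{cefn} and in Putman \cite{putman}, and it was shown to compute $\FI$-homology in \cite{ce} and \cite{gl_remark}. The device of applying the Church--Ellenberg bound to a cokernel is used in the proof of \cite[Corollary B]{ce}, and by Gan and Li \cite{gl_linear} for complexes of $\FI$-modules. An analogue of \cite{gt} for $\mathrm{VI}^m$-modules, with the same function $\rho_m$, is proved in \cite{gt_vi}.

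Section \ref{sec:main result} contains the definitions and the statements. Section \ref{sec:koszul} sets up the Koszul complex. Section \ref{sec:main proof} contains the proofs, followed by an example showing that no bound can be smaller than $mr-2$.

\section{Main result} \label{sec:main result}

\subsection{}
We identify an object $(S_1,\ldots,S_m)$ of $\FI^m$ with the set $S=S_1\sqcup\cdots\sqcup S_m$, in which the elements of $S_j$ have colour $j$. Morphisms are then colour-preserving injections, and every subset of an object is an object. (In \cite{gt} a skeleton of $\FI^m$ is used; this gives an equivalent category of modules.) The value of an $\FI^m$-module $V$ at $S$ is denoted by $V_S$.

For an object $W$, let $M(W)$ be the projective $\FI^m$-module $S\mapsto k[\FI^m(W,S)]$. Direct sums of such modules are called \emph{free}. Given integers $d,r\geqslant -1$, a module $V$ is \emph{generated in degree $\leqslant d$ and related in degree $\leqslant r$} if there is an exact sequence
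\begin{equation} \label{eq:presentation}
   P'\to P\to V\to 0
\end{equation}
in which $P$ is a direct sum of modules $M(W)$ with $|W|\leqslant d$, and $P'$ is a direct sum of modules $M(W)$ with $|W|\leqslant r$. For brevity, we then say that $V$ has \emph{type $(d,r)$}.

\subsection{}
The \emph{homology} functors $\HH^{\FI^m}_i$ are the left derived functors of the right exact functor given by
\[ \HH^{\FI^m}_0(V)_S = V_S \Big/ \sum_{x\in S} \im\left(V_{S\setminus\{x\}}\to V_S\right); \]
they are zero for $i<0$. Let $t_i(V)$ be the supremum of $|S|$ over all $S$ such that $\HH^{\FI^m}_i(V)_S\neq 0$, or $-1$ if there is no such $S$. The \emph{regularity} of $V$ is
\[ \reg(V)=\sup\{t_i(V)-i \mid i\geqslant 0\}. \]
Thus, for an integer $c\geqslant -1$,
\begin{equation} \label{eq:reg}
   \reg(V)\leqslant c \quad\Longleftrightarrow\quad \HH^{\FI^m}_i(V)_S=0 \ \mbox{ whenever } i<|S|-c.
\end{equation}

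\begin{theorem} \label{main}
   Let $m\geqslant 1$, $d\geqslant 0$, $r\geqslant -1$ be integers. Put $s=\max\{1,d,r\}$ and
   \[ \beta_m(d,r)=\max\{d,\,d+r-1\}+(m-1)(d+s+1). \]
   Every $\FI^m$-module $V$ of type $(d,r)$ satisfies $\reg(V)\leqslant \beta_m(d,r)$.
\end{theorem}

When $r\geqslant\max\{1,d\}$, the bound reads $\beta_m(d,r)=m(d+r+1)-2$.

\subsection{}
To state the theorem of Gan and Ta, we recall their function.

\begin{definition}[{\cite[Definition 1.5]{gt}}] \label{def:rho}
   For integers $d,r\geqslant -1$, put $\rho_1(d,r)=\max\{d,d+r-1\}$. For $m\geqslant 2$, put $\rho_m(-1,r)=-1$ and, when $d\geqslant 0$,
   \[ \rho_m(d,r)=\max\{\rho_{m-1}(\rho',\rho''),\ 1+\rho_m(d-1,r)\}, \]
   where
   \begin{align*}
      \rho' &= \max\{2+\rho_m(d-1,r),\ r\},\\
      \rho'' &= \max\{3+\rho_m(d-1,r),\ 4+\rho_1(d,r)+\rho_{m-1}(d,r)\}.
   \end{align*}
\end{definition}

\begin{corollary}[{\cite[Theorem 1.6]{gt}}] \label{main_corollary}
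   Let $m\geqslant 1$ and $d,r\geqslant -1$ be integers. Every $\FI^m$-module $V$ of type $(d,r)$ satisfies $\reg(V)\leqslant\rho_m(d,r)$.
\end{corollary}

Theorem \ref{main} is proved in Subsection \ref{subsec:proof}. The corollary follows from the inequality $\beta_m\leqslant\rho_m$, which is checked in Subsection \ref{subsec:compare}.

\section{Koszul complex} \label{sec:koszul}

\subsection{}
Let $V$ be an $\FI^m$-module and $S$ an object of $\FI^m$. Choose any total order on $S$. The \emph{Koszul complex} $\K(V,S)$ has terms
\[ \K_i(V,S)=\bigoplus_{T\subseteq S,\ |T|=i} V_{S\setminus T}. \]
Its differential sends the summand indexed by $T=\{x_1<\cdots<x_i\}$ to the summands indexed by the sets $T\setminus\{x_j\}$, by $(-1)^{j-1}$ times the map induced by the inclusion $S\setminus T\subset (S\setminus T)\cup\{x_j\}$. We write $H_i$ for the homology of a complex.

\begin{lemma} \label{lem:koszul}
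   We have $H_i(\K(V,S))\cong \HH^{\FI^m}_i(V)_S$ for all $i$.
\end{lemma}

\begin{proof}
   The functor $\K(-,S)$ is exact, so both sides are homological $\delta$-functors of $V$. They agree for $i=0$. It is therefore enough to show that the left side vanishes when $i>0$ and $V$ is free, and we may take $V=M(W)$.

   In this case $\K_i(V,S)$ has a basis consisting of the pairs $(f,T)$, where $f\colon W\to S$ is a morphism and $T$ is an $i$-element subset of $S\setminus f(W)$. The differential does not change $f$. The summand belonging to $f$ is the augmented chain complex of the simplex with vertex set $S\setminus f(W)$, with the empty face in degree $0$. It is exact if this vertex set is nonempty, and is concentrated in degree $0$ otherwise.
\end{proof}

We shall use the result of Church and Ellenberg in the following form.

\begin{theorem}[{\cite[Theorem A]{ce}}] \label{thm:ce}
   Every $\FI$-module $V$ of type $(d,r)$ satisfies $\reg(V)\leqslant\max\{d,\,d+r-1\}$.
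\end{theorem}

The statement in \cite{ce} is that if $t_0(V)\leqslant d$ and $t_1(V)\leqslant r$, then $\HH^{\FI}_i(V)_S=0$ for $i\geqslant 1$ and $|S|>i+d+r-1$. These hypotheses follow from \eqref{eq:presentation}. The ground ring in \cite{ce} is $\mathbb{Z}$, but by Lemma \ref{lem:koszul} the homology of $V$ is unchanged when we forget the action of $k$.

\subsection{}
Let $(E,\partial_E)$ be a bounded chain complex of $\FI$-modules and $A$ a finite ordered set. Denote by $\K(E,A)$ the total complex, so that
\[ \K_i(E,A)=\bigoplus_{p+q=i}\K_p(E_q,A) \]
and the differential on $\K_p(E_q,A)$ is the Koszul differential plus $(-1)^p\partial_E$.

\begin{lemma} \label{lem:total}
   \textup{(i)} If $E$ is exact, then so is $\K(E,A)$.

   \textup{(ii)} If $\HH^{\FI}_{i-q}(E_q)_A=0$ for all $q$, then $H_i(\K(E,A))=0$.
\end{lemma}

\begin{proof}
   A complex with a finite filtration is exact in degree $i$ if all the successive quotients are. For (i), filter by $p$: up to shift and sign, the quotients are direct sums of the complexes $E_{A\setminus T}$. For (ii), filter by $q$: the quotients are the complexes $\K(E_q,A)$ shifted up by $q$, and Lemma \ref{lem:koszul} applies.
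\end{proof}

\section{Proof of main result} \label{sec:main proof}

\subsection{}
For $m\geqslant 2$, regard $\FI^m$ as $\FI\times\FI^{m-1}$. Fixing one of the two arguments of an $\FI^m$-module $V$ gives an $\FI^{m-1}$-module $V_{(X,-)}$ or an $\FI$-module $V_{(-,Y)}$. Part (i) of the next lemma is also used in \cite{gt}.

\begin{lemma} \label{lem:type}
   \textup{(i)} If $V$ has type $(d,r)$, then so do all $V_{(X,-)}$ and $V_{(-,Y)}$.

   \textup{(ii)} If $U$ and $V$ have type $(d,r)$, then the cokernel of any homomorphism $U\to V$ has type $(d,\max\{d,r\})$.
\end{lemma}

\begin{proof}
   (i) For $W=(W',W'')$, the module $M(W)_{(X,-)}$ is a direct sum of copies of $M(W'')$, one for each injection $W'\to X$. Likewise $M(W)_{(-,Y)}$ is a direct sum of copies of $M(W')$. Since $|W'|,|W''|\leqslant |W|$, restricting \eqref{eq:presentation} gives the required presentations.

   (ii) Add the images of the generators of $U$ to the relations of $V$.
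\end{proof}

\subsection{} \label{subsec:proof}
We come to the induction.

\begin{proof}[Proof of Theorem \ref{main}]
   Keep $d$ and $r$ fixed, and write $\beta_m$ for $\beta_m(d,r)$. The case $m=1$ is Theorem \ref{thm:ce}. Let $m\geqslant 2$ and suppose that the theorem holds for $m-1$.

   Let $S=(A,B)$ be an object of $\FI\times\FI^{m-1}$, ordered so that $A$ precedes $B$, and let $i<|S|-\beta_m$. By \eqref{eq:reg} and Lemma \ref{lem:koszul}, we must show that $H_i(\K(V,S))=0$.

   \medskip

   {\bf Step 1. Separate the first variable.}

   Let $(C,\partial)$ be the bounded complex of $\FI$-modules $X\mapsto \K(V_{(X,-)},B)$. Splitting each subset of $S$ into its parts in $A$ and in $B$ identifies $\K(V,S)$ with $\K(C,A)$. By Lemma \ref{lem:type}(i), every term
   \[ C_q=\bigoplus_{T\subseteq B,\ |T|=q} V_{(-,B\setminus T)} \]
   has type $(d,r)$, and so does every $V_{(X,-)}$. Put $e=|B|-\beta_{m-1}$. The induction hypothesis for the modules $V_{(X,-)}$, together with Lemma \ref{lem:koszul}, gives
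   \begin{equation} \label{eq:exact}
      H_q(C)=0 \quad\mbox{ for all } q<e.
   \end{equation}

   \medskip

   {\bf Step 2. Truncate.}

   Let $E$ be the subcomplex
   \[ \cdots\to C_{e+1}\to C_e\to C_{e-1}\to \partial(C_{e-1})\to 0 \]
   of $C$; its last term $\partial(C_{e-1})$ lies in degree $e-2$. By \eqref{eq:exact}, the quotient $C/E$ is exact. Hence $\K(C,A)/\K(E,A)=\K(C/E,A)$ is exact by Lemma \ref{lem:total}(i), and so
   \[ H_i(\K(V,S))\cong H_i(\K(E,A)). \]

   \medskip

   {\bf Step 3. Apply the case $m=1$ to each term.}

   Since $H_{e-1}(C)=0$, we have $E_{e-2}\cong\coker(C_e\to C_{e-1})$. By Lemma \ref{lem:type}(ii), this module has type $(d,s)$, as do all the other terms of $E$. Since $s\geqslant 1$, Theorem \ref{thm:ce} gives $\reg(E_q)\leqslant d+s-1$ for all $q$.

   If $E_q\neq 0$, then $q\geqslant e-2$. As $\beta_m-\beta_{m-1}=d+s+1$, it follows that
   \[ i-q<\left(|A|+|B|-\beta_m\right)-\left(|B|-\beta_{m-1}-2\right)=|A|-(d+s-1). \]
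   By \eqref{eq:reg}, we have $\HH^{\FI}_{i-q}(E_q)_A=0$ for all $q$. Lemma \ref{lem:total}(ii) now gives $H_i(\K(E,A))=0$.
\end{proof}

\subsection{} \label{subsec:compare}
It remains to compare the two bounds.

\begin{proof}[Proof of Corollary \ref{main_corollary}]
   If $d=-1$, then $V=0$ and $\reg(V)=-1\leqslant\rho_m(d,r)$. By Theorem \ref{main}, it now suffices to show that $\rho_m(d,r)\geqslant\beta_m(d,r)$ for all $d\geqslant 0$ and $r\geqslant -1$. Equality holds for $m=1$. Let $m\geqslant 2$ and suppose that the inequality holds for $m-1$.

   By Definition \ref{def:rho}, the function $\rho_m(-,r)$ takes the value $-1$ at $-1$ and increases by at least $1$ at each step, so $\rho_m(d-1,r)\geqslant d-1$. Also $\rho_1(d,r)\geqslant d$. Hence
   \[ \rho'\geqslant\max\{d+1,r\}\geqslant s, \qquad \rho''\geqslant 4+d+\beta_{m-1}(d,r). \]
   Therefore
   \begin{align*}
      \rho_m(d,r) &\geqslant \rho_{m-1}(\rho',\rho'') \geqslant \beta_{m-1}(\rho',\rho'') \geqslant \rho'+\rho''-1\\
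      &\geqslant \beta_{m-1}(d,r)+d+s+3 > \beta_m(d,r). \qedhere
   \end{align*}
\end{proof}

For $m\geqslant 2$ and $d\geqslant 0$, the inequality $\rho_m(d,r)\geqslant\rho'+\rho''-1$ also gives $\rho_m(d,r)\geqslant 2\rho_m(d-1,r)+4$. Thus $\rho_m(d,r)\geqslant 3\cdot 2^{d+1}-4$, which is the exponential growth mentioned at the start.

\subsection{}
The following example is not needed for the results above. It shows that for $k\neq 0$, $m\geqslant 2$, $d\geqslant 0$ and $r\geqslant\max\{1,d\}$, the best possible bound lies between $mr-2$ and $m(d+r+1)-2$.

\begin{example}
   Let $k\neq 0$, $m\geqslant 2$ and $r\geqslant 1$. Let $M=M(\emptyset)$, the constant module with value $k$. Let $I_j$ be the submodule of $M$ whose value at $S$ is $k$ if $|S_j|\geqslant r$ and $0$ otherwise; it is generated by one element of degree $r$. Put $I=I_1\cap\cdots\cap I_m$, and define $V$ as the cokernel of the diagonal map in the exact sequence
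   \[ 0\to I\to M\to\bigoplus_{j=1}^m M/I_j\to V\to 0. \]
   By Lemma \ref{lem:type}(ii), the module $V$ has type $(0,r)$.

   Take $S$ with $r$ elements of each colour. Given $j$, order $S$ so that its first element has a colour other than $j$. Adjoining this element to a subset induces isomorphisms on $M$ and on $M/I_j$, so $\K(M,S)$ and $\K(M/I_j,S)$ are mapping cones of isomorphisms. By Lemma \ref{lem:koszul}, all the homology of the two middle terms above vanishes at $S$. Hence
   \[ \HH^{\FI^m}_2(V)_S\cong\HH^{\FI^m}_1(M/I)_S\cong\HH^{\FI^m}_0(I)_S=k, \]
   and $\reg(V)\geqslant mr-2$.
\end{example}

\end{document}
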